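\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\opt}{{\sf opt}}
\begin{document}

\title{Approximating rooted edge-connectivity in quasi-bipartite and minimum-power digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a digraph with edge costs, a root $r$, and a set $T$ of $q$ terminals, the
{\sf $k$-Connected Directed Steiner Tree} problem asks for a cheapest subgraph with $k$
edge-disjoint paths from $r$ to each terminal. We study the {\em quasi-bipartite} case, in which
every edge has an end in $T\cup\{r\}$, and obtain the ratio $O(\log q+\log k\log\log q)$.
The previous ratio was $O(\log q\log k)$. The new one matches the $\Omega(\log q)$ hardness of
the problem for all $k\le q^{1/\log\log q}$, and it holds against the cut relaxation.
The same method lowers the ratio for the directed {\sf Minimum-Power $k$-Edge-Outconnected Subgraph}
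and {\sf Minimum-Power $k$-Edge-Connected Subgraph} problems from $O(k\log n)$ to
$O(\log n+k\log\log n)$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and problems considered}

A broadcast network tolerates $k-1$ link failures exactly when it has $k$ edge-disjoint paths
from the source to every receiver. In general digraphs, a cheapest such network is hard to
approximate within a factor almost linear in the number of receivers \cite{LCLZ}.
Two models with much better guarantees have been studied. In the first, relay nodes are never
adjacent to one another. In the second, all nodes are receivers and the network is wireless,
so a node pays only for its most expensive outgoing link.

In both models one payment can serve many receivers, so both contain {\sf Set Cover}.
The known algorithms raise the connectivity in $k$ steps and lose a {\sf Set Cover} logarithm
in each step. We show that this logarithm need only be paid once.

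\begin{definition}
Let $G=(V,E)$ be a digraph with a root $r$ and terminals $T\subseteq V\setminus\{r\}$.
The remaining nodes are {\em Steiner nodes}, and $G$ is {\em quasi-bipartite} if no edge joins two of them.
The {\em power} of an edge set $J$ is $\sum_{v\in V}p_J(v)$, where $p_J(v)$ is the largest cost of an edge
of $J$ leaving $v$, or $0$ if there is none.
\end{definition}

Costs are non-negative and parallel edges are allowed. We write $n=|V|$ and $q=|T|$, and
$\log z$ stands for $\max\{1,\log_2 z\}$.

\medskip\noindent
{\sf Quasi-Bipartite $k$-Connected Directed Steiner Tree} ({\sf QB$k$DST}):\\
{\em Instance:} A quasi-bipartite digraph with costs $c$, a root $r$, terminals $T$, and an integer $k$.\\
{\em Objective:} Find a minimum-cost subgraph with $k$ edge-disjoint $rt$-paths for every $t\in T$.

\medskip\noindent
{\sf Minimum-Power $k$-Edge-Outconnected Subgraph} ({\sf MP$k$EOS}):\\
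{\em Instance:} A digraph with costs $c$, a root $r$, and an integer $k$.\\
{\em Objective:} Find a minimum-power subgraph with $k$ edge-disjoint $rv$-paths for every $v\neq r$.

\medskip\noindent
In {\sf Minimum-Power $k$-Edge-Connected Subgraph} ({\sf MP$k$ECS}) the paths are required
between all ordered pairs of nodes.

\subsection{Our Results}

For $k=1$, {\sf QB$k$DST} has ratio $O(\log q)$ \cite{HF}, also against the cut relaxation \cite{FKS}.
For general $k$, Chan, Laekhanukit, Wei and Zhang \cite{CLWZ} gave the ratio $O(\log q\log k)$.
Nutov \cite{N-qb} obtained the same ratio by a deterministic algorithm for a wider class of instances.
The lower bound is $\Omega(\log q)$ unless P$=$NP, by a reduction from {\sf Set Cover} \cite{DS}.
We remove the gap except for very large $k$. Our algorithms are randomized: the
guarantee always holds, and the expected running time is polynomial.

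\begin{theorem}\label{t:qb}
{\sf QB$k$DST} can be approximated within $O(\log q+\log k\log\log q)$.
The same bound holds for the integrality gap of its cut relaxation.
\end{theorem}

The ratio is thus $O(\log q)$, which is optimal, whenever $k\le q^{1/\log\log q}$.
For $k$ polynomial in $q$ it improves $O(\log^2q)$ to $O(\log q\log\log q)$.

For {\sf MP$k$EOS} and {\sf MP$k$ECS}, the best ratio we know of is $O(k\log n)$ \cite{N-dir}.
Both problems are {\sf Set Cover} hard already for $k=1$.

\begin{theorem}\label{t:out}
{\sf MP$k$EOS} can be approximated within $O(\log n+k\log\log n)$.
\end{theorem}

This is optimal for $k\le\log n/\log\log n$. As in \cite{N-dir}, we may add a minimum-cost union of $k$
edge-disjoint spanning in-arborescences rooted at $r$, which is computable in polynomial time \cite{Sch}.
The resulting graph is $k$-edge-connected. By Edmonds' branching theorem, an optimal solution to
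{\sf MP$k$ECS} contains such a union. The union has out-degrees at most $k$, so it costs at most $k\cdot\opt$.
This gives the following.

\begin{theorem}\label{t:con}
{\sf MP$k$ECS} can be approximated within $O(\log n+k\log\log n)$.
\end{theorem}

\subsection{Overview of the techniques}

We use the scheme by which Cohen and Nutov \cite{CN}, building on \cite{KMNT}, approximate
{\sf Minimum-Power Edge-Multi-Cover}. They keep a {\em trivial solution} that pays for a shared resource
once per use. They repeatedly spend $O(\opt)$ to shrink its residual value by a constant factor,
and they buy it when it has become cheap. The number of rounds is the logarithm of the initial gap.

In {\sf QB$k$DST} the shared resources are the edges that enter Steiner nodes, and the trivial solution
pays for such an edge once per outgoing edge that it feeds. Two things are needed to run the scheme.

The first is a way to shrink the trivial solution for one connectivity step. Edges sampled from the
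relaxation create cycles, so the cuts left to be covered depend on the sample. We separate this
dependence by scale. At time $\theta$ of a primal-dual algorithm, few sampled edges cost more than $\theta/4$.
A cut that none of them has touched is also produced by a run that never sees them.
Sampling at rate $O(\log\log q)$ then shrinks the trivial solution by a factor $(\log q)^{\Omega(1)}$.

The second is a way to let one sample serve all the steps. We group the steps into $O(\log k)$ blocks
and rebuild all expensive blocks at once. Edges that a block gives up are passed to the next block,
which may still rely on them. A potential with geometrically decreasing block weights absorbs this transfer.

Several tools are borrowed. The primal-dual algorithm is that of Fulkerson and Frank \cite{Ful,Fr}.
Dividing the fractional solution by the remaining deficiency is due to \cite{G+}, and is used in \cite{CLWZ,N-qb}.
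Sampling from a relaxation and finishing with a crude algorithm appears in \cite{BCS}.
Our treatment of the end of a dual set's life resembles the extended moats of \cite{A+,GT}.

\section{An $O(\log q+\log k\log\log q)$-approximation (proof of Theorem~\ref{t:qb})}

An edge {\em enters} a set $X$ if its head is in $X$ and its tail is not.
Delete the edges entering $r$. Let $x$ be an optimal solution of the cut relaxation
$$\min\{c\cdot x:\ x(\delta^{in}(X))\ge k\ \text{ if } r\notin X,\ X\cap T\ne\emptyset;\ \ 0\le x\le 1\},$$
and let $\tau$ be its value. If $\tau=0$ the support of $x$ is optimal, so assume $\tau>0$. Put
$$L=\lfloor\log_2k\rfloor+1,\quad \beta=100+\lceil\sqrt{\ln q}\,\rceil,\quad
\alpha=\lceil15\ln\beta\rceil,\quad \eta=\frac1{200\alpha(L+\beta)}.$$
Then $\alpha=O(\log\log q)$, $\alpha\beta=O(\log q)$, and
\begin{equation}\label{e:par}
(1+\ln q)\,e^{-\alpha/3}\le\beta^{-3}.
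\end{equation}
Our goal is a solution of cost $O(\alpha L+\log q)\,\tau$.

A {\em hub edge} is an edge whose head is a Steiner node. The algorithm will {\em buy} some hub edges.
It starts by buying all those with $x_e>\eta$, at a price of at most $\tau/\eta=O(\alpha L+\log q)\,\tau$.

We work in an auxiliary digraph, whose edges we call {\em arcs}. Its nodes are $r$, the terminals,
a node $a_e$ for each hub edge $e$, and a node $b_f$ for each edge $f$ leaving a Steiner node.
It has three kinds of arcs.
\begin{enumerate}
\item For each hub edge $e=us$, a {\em base arc} $ua_e$ of cost $0$.
\item For each hub edge $e=us$ and each edge $f=st$, a {\em copy} $a_eb_f$ of $e$.
It costs $c(e)$ until $e$ is bought, and $0$ afterwards.
\item For each edge $f=st$ leaving a Steiner node, an arc $b_ft$ of cost $c(f)$.
Each edge from $T\cup\{r\}$ to $T$ is also an arc, with its own cost.
\end{enumerate}
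Let $\bar c$ denote the current arc costs, and let $n_J(e)$ be the number of copies of $e$ in an arc set $J$.
We call $J$ {\em $\ell$-connected} if it contains the base arcs, and at least $\ell$ of its arcs enter
every set that meets $T$ and avoids $r$. Edge-disjoint paths here give edge-disjoint walks in $G$.
So a $k$-connected $J$ yields a feasible solution whose cost is at most $\bar c(J)$ plus the price
of the bought edges.

Our main lemma deals with one connectivity step, in a form that also serves Theorem~\ref{t:out}.

\begin{definition}
Let $U$ be a set of nodes. A set family $\FF$ is {\em $U$-intersecting} if each member meets $U$, and
$X\cap Y,X\cup Y\in\FF$ whenever $X,Y\in\FF$ share a node of $U$.
An arc set {\em covers} $\FF$ if every member is entered by one of its arcs.
A {\em fractional cover} gives the arcs non-negative values so that the total value entering each member is at least $1$.
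\end{definition}

\begin{definition}
Let $\FF$ be $U$-intersecting, and consider arcs with costs $c$ and heads in $U$.
A {\em hub} $h$ has a price $c(h)$, a set of arcs with a common tail and costs at most $c(h)$, and a set
$Z(h)\subseteq U$ of {\em gates}. Every member containing the tail is required to meet $Z(h)$.
The hub {\em faces} a set $X$ if one of its arcs enters $X$ and $X\cap Z(h)=\emptyset$.

A vector $z\ge0$ on arcs and hubs is {\em feasible} if, for every member $X$ entered by no arc of cost $0$,
the arcs entering $X$ and the hubs facing $X$ have total value at least $1$. Let
\begin{align*}
{\sf cost}(z)&=\textstyle\sum_g c(g)z_g+\sum_h c(h)z_h,\\
{\sf val}(z)&=\textstyle\sum_g c(g)z_g+\sum_h c(h)|Z(h)|z_h,
\end{align*}
where $g$ ranges over arcs and $h$ over hubs.
For a set $B$ of hubs, $c_B$ is obtained from $c$ by giving cost $0$ to the arcs of the hubs in $B$.
\end{definition}

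\begin{lemma}\label{l:main}
Suppose that $z$ is feasible and that at most $q$ members of $\FF$ are pairwise disjoint on $U$.
There is an algorithm that, given a set $B$ of hubs, returns a cover $M$ of $\FF$ with these properties.
\begin{itemize}
\item[(i)] If $B=\emptyset$, then $c(M)\le q\cdot{\sf cost}(z)$.
\item[(ii)] Suppose that $\FF$ has a fractional cover of cost at most $\Phi$, and that $B$ contains each hub $h$
independently with probability at least $\min\{1,\alpha z_h\}$. Then
$$c_B(M)\le 8\sum_{h\in B}c(h)|Z(h)|+6\,{\sf val}(z)+\rho$$
for a random variable $\rho\ge0$ with $\EE[\rho]\le2(1+\ln q)e^{-\alpha/3}\Phi$.
\end{itemize}
The algorithm is polynomial if the minimal members not entered by a given arc set can be listed in polynomial time.
\end{lemma}

We postpone the proof, and first show how the lemma applies. Let $U$ consist of $r$, the terminals,
and the nodes $b_f$. A set is {\em normal} if it contains the head of $f$ whenever it contains $b_f$.
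For a $(k-d)$-connected $J$ with $d\ge1$, let $\FF(J,d)$ be the family of normal sets that meet $T$,
avoid $r$, and are entered by exactly $k-d$ arcs of $J$. We cover it with arcs outside $J$, at costs $\bar c$.

Each unbought hub edge $e=us$ is a hub of price $c(e)$. Its arcs are its copies outside $J$, and its gates are
$$Z(e)=\{u\}\cup\{b_f:a_eb_f\in J\}.$$
Let $z$ have value $x_e/d$ on this hub. Let it have value $x_g/d$ on the arc of the third kind that
corresponds to an edge $g$, and value $0$ on copies.

\begin{lemma}\label{l:step}
Lemma~\ref{l:main} applies to $\FF(J,d)$ and $z$, with a polynomial running time, and
$${\sf cost}(z)\le\tau/d,\qquad {\sf val}(z)\le(\tau+\eta\,\bar c(J))/d .$$
Adding a cover of $\FF(J,d)$ to $J$ makes it $(k-d+1)$-connected.
\end{lemma}
\begin{proof}
Two normal sets that share a node of $U$ other than $r$ share a terminal. Submodularity of the in-degree
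therefore shows that the family is $U$-intersecting. Every member contains a terminal, which gives the bound $q$.
Deleting $b_f$ from a set that misses the head of $f$ does not increase its in-degree in any arc set.
This proves the last assertion. It also shows that the minimal members not entered by an arc set $I$
are found among the minimal sink sides of minimum $rt$-cuts in $J\cup I$, for $t\in T$.

If a member $X$ contained $a_e$ and missed $Z(e)$, then only $k-d-1$ arcs of $J$ would enter
$X\setminus\{a_e\}$. This is impossible, so $Z(e)$ is a valid set of gates.

For feasibility, take a member $X$ entered by no arc of cost $0$ outside $J$. Let $\hat X$ consist of $X\cap T$
and the Steiner nodes $s$ such that $b_f\in X$ for some edge $f$ leaving $s$.
Consider an edge of $G$ that enters $\hat X$.
\begin{itemize}
\item If it is not a hub edge, then its arc enters $X$. This arc is in $J$ or is counted by $z$.
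\item Let it be a hub edge $e=us$. If $a_e\in X$, then its base arc enters $X$.
If $a_e\notin X$ and $X$ meets $Z(e)$, then a copy of $e$ in $J$ enters $X$.
Otherwise a copy outside $J$ enters $X$, so $e$ is unbought and faces $X$.
\end{itemize}
Distinct edges use distinct arcs of $J$, and $x\le1$. Hence the edges counted by $z$ have $x$-value
at least $k-(k-d)=d$, as required. The bound on ${\sf cost}(z)$ is immediate. The bound on ${\sf val}(z)$ holds because
$|Z(e)|\le1+n_J(e)$, and because $x_e\le\eta$ for unbought $e$.
\qed
\end{proof}

Next we define the trivial solution and the rounds that shrink it. Fix targets $0=k_0<k_1<\dots<k_L=k$.
We maintain a chain $J_0\subseteq J_1\subseteq\dots\subseteq J_L$ in which $J_j$ is $k_j$-connected,
and $J_0$ is the set of base arcs. {\em Block} $j$ is $M_j=J_j\setminus J_{j-1}$, and $y_j=\bar c(M_j)$.
Let $K=160\alpha\tau$. A block is {\em expensive} if $y_j>K$, and {\em cheap} otherwise. The potential is
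$$\Psi=\sum_{j\text{ expensive}}w_jy_j,\qquad\text{where } w_j=\beta^{L-j}.$$

A {\em round} buys a random set $B$ of hubs. For each expensive $j$ it finds a set $N_j$ such that
$J_{j-1}\cup N_j$ is $k_j$-connected. For cheap $j$ it takes $N_j=M_j$. The new chain is
$$J'_0=J_0,\qquad J'_j=J_{j-1}\cup N_1\cup\dots\cup N_j .$$
Clearly $J'_j$ is $k_j$-connected. Since $J'_{j-1}$ contains $J_{j-2}\cup N_{j-1}$, we have
\begin{equation}\label{e:pass}
J'_j\setminus J'_{j-1}\subseteq N_j\cup(M_{j-1}\setminus N_{j-1}),
\end{equation}
where $M_0=N_0=\emptyset$. Call the round {\em sound} if there are non-negative random variables
$\Lambda$ and $R_j$ such that:
\begin{itemize}
\item[(a)] the price of $B$ is at most $\Lambda$, and $\EE[\Lambda]\le2\alpha\tau$;
\item[(b)] for each expensive $j$, the cost of $N_j$ after $B$ is bought is at most $8\Lambda+12\tau+R_j$;
\item[(c)] $\sum_{j\text{ expensive}}w_j\EE[R_j]\le\Psi/\beta$.
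\end{itemize}

\begin{lemma}\label{l:rounds}
Suppose that initially $y_j\le q\tau$ for all $j$, and that a sound round can always be performed in polynomial time.
Then in expected polynomial time we can reach a chain for which $\bar c(J_L)$, plus the price of the hubs
bought in the rounds, is $O(\alpha L+\log q)\,\tau$.
\end{lemma}
\begin{proof}
By Markov's inequality, with probability at least $1/2$ both $\Lambda\le8\alpha\tau$ and
$\sum w_jR_j\le4\Psi/\beta$. Assume this. Then $8\Lambda+12\tau\le K/2$.

Let $D_j=y_{j-1}$ if block $j-1$ is expensive, and $D_j=0$ otherwise. Suppose that block $j$ has cost
$y'_j>K$ after the round. If it was expensive, then (\ref{e:pass}) gives $y'_j\le K/2+R_j+D_j$,
so $y'_j\le2(R_j+D_j)$. If it was cheap, then $y'_j\le K+D_j$. This forces $D_j>0$, hence $D_j>K$,
and so $y'_j\le2D_j$. Since $\sum_jw_jD_j\le\Psi/\beta$, the new potential is at most $10\Psi/\beta$.

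We accept a round if $B$ has price at most $8\alpha\tau$ and the potential falls to at most $10\Psi/\beta$.
Otherwise we undo the round and try again. An accepted round divides $\Psi$ by at least $\beta/10\ge\sqrt\beta$.
Initially $\Psi\le2\beta^{L-1}q\tau$, and $\Psi>\tau$ as long as some block is expensive.
So all blocks are cheap after $O(L+\log q/\log\beta)$ accepted rounds.
As $\alpha=O(\log\beta)$, these rounds spend $O(\alpha L+\log q)\,\tau$. At the end, $\bar c(J_L)\le LK$.
\qed
\end{proof}

We now derive Theorem~\ref{t:qb}. Let $d_j=\lfloor k/2^j\rfloor$ and $k_j=k-d_j$.
Block $j$ consists of the steps $d=d_{j-1},d_{j-1}-1,\dots,d_j+1$. Since $d_{j-1}\le2d_j+1$,
\begin{equation}\label{e:harm}
\sum_{d_j<d\le d_{j-1}}\frac1d\le1 .
\end{equation}
Build the initial chain step by step, with $B=\emptyset$. Lemmas \ref{l:main}(i) and \ref{l:step},
together with (\ref{e:harm}), give $y_j\le q\tau$. A round proceeds as follows.

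\medskip\noindent
{\em Sampling:} For each unbought hub edge $e$, draw $\xi_e$ uniformly from $(0,1]$.
Let $B=\{e:\xi_e\le\alpha x_e\}$.

\noindent
{\em Rebuilding:} For each expensive $j$ separately, start from the costs at the beginning of the round, with
$J=J_{j-1}$ and $\lambda=0$. For $d=d_{j-1},\dots,d_j+1$ do:
\begin{enumerate}
\item Let $B_d=\{e:\lambda x_e<\xi_e\le(\lambda+\alpha/d)x_e\}$.
\item Cover $\FF(J,d)$ by Lemma~\ref{l:main} with the set $B_d$, and add the cover to $J$.
\item Regard $B_d$ as bought, and increase $\lambda$ by $\alpha/d$.
\end{enumerate}
Finally let $N_j=J\setminus J_{j-1}$.

\begin{lemma}\label{l:sound}
This round is sound.
\end{lemma}
\begin{proof}
Let $C$ be the union of the cheap blocks, and let $\Lambda=\sum_{e\in B}c(e)(1+n_C(e))$.
We have $\eta\,\bar c(C)\le\eta LK\le\tau$. Hence $\EE[\Lambda]\le\alpha(\tau+\eta\,\bar c(C))\le2\alpha\tau$,
which is (a).

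Fix an expensive $j$. By (\ref{e:harm}), its sets $B_d$ are disjoint subsets of $B$.
Condition on its steps before step $d$. As $\alpha\eta\le1/2$, each edge $e$ that is still unbought
lies in $B_d$ independently, with probability between $\alpha x_e/d$ and $2\alpha x_e/d$.
Different blocks use the same numbers $\xi_e$, but we combine blocks only by linearity of expectation.

The old chain supplies the fractional cover for step $d$. Set $J_{L+1}=J_L$ and $y_{L+1}=0$.
Every member of $\FF(J,d)$ is entered by at least $d-d_{j+1}\ge d/2$ arcs of $J_{j+1}\setminus J$.
These arcs lie in $M_j\cup M_{j+1}$, so we may take $\Phi=2(y_j+y_{j+1})/d$.

Let $W_j$ be the sum of the costs of the covers found for block $j$, each measured when it is found.
Costs never increase, so $W_j$ bounds the final cost of $N_j$.
Let $\sigma_j$ be the sum of $y_i$ over the expensive blocks $i<j$.
At the start of step $d$, let $Q_d=J\setminus(J_0\cup C)$ and let $\kappa_d$ be its current cost.
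Then $\kappa_d\le\sigma_j+W_j$. Summing Lemma~\ref{l:main}(ii) over the steps, and using
Lemma~\ref{l:step} and (\ref{e:harm}), we get $W_j\le8\Lambda+12\tau+R_j$, where
$$R_j=\sum_d\Big(8\sum_{e\in B_d}c(e)\,n_{Q_d}(e)+\frac{6\eta\kappa_d}d+\rho_d\Big).$$
This is (b).

Given the earlier steps, the inner sum has expectation at most $2\alpha\eta\kappa_d/d$.
By (\ref{e:par}) and (\ref{e:harm}),
$$\EE[R_j]\le22\alpha\eta\,(\sigma_j+\EE[W_j])+4\beta^{-3}(y_j+y_{j+1}).$$
Here $22\alpha\eta\le1/(8\beta)$ and $4\beta^{-3}\le1/(8\beta^2)$. Moreover,
$\EE[W_j]\le16\alpha\tau+12\tau+\EE[R_j]\le y_j+\EE[R_j]$, because $j$ is expensive. Therefore
$$\EE[R_j]\le\frac{\sigma_j+y_j}{4\beta}+\frac{y_j+y_{j+1}}{4\beta^2}.$$
Multiply by $w_j$ and sum over the expensive $j$. The weights decrease geometrically, so
$\sum w_j(\sigma_j+y_j)\le2\Psi$. If block $j+1$ is cheap then $y_{j+1}\le y_j$, and otherwise
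$w_jy_{j+1}=\beta w_{j+1}y_{j+1}$. So $\sum w_j(y_j+y_{j+1})\le(2+\beta)\Psi$.
The total is at most $\Psi/\beta$, which is (c).
\qed
\end{proof}

Lemmas \ref{l:rounds} and \ref{l:sound} give Theorem~\ref{t:qb}. It remains to prove Lemma~\ref{l:main}.

The algorithm is the primal-dual method with costs $c_B$. Each arc has a {\em load}, initially $0$,
and is {\em tight} when its load equals its cost. At time $\theta\ge0$, a member of $\FF$ is {\em open}
if no tight arc enters it. The minimal open members are the {\em cores}, and $\nu(\theta)$ is their number.
The load of an arc grows at rate $1$ while the arc enters a core. When no core is left, we scan the tight arcs
in the reverse of the order in which they became tight. We delete an arc if the others still cover $\FF$.
The result is $M$. Let $Y=\int_0^\infty\nu(\theta)\,d\theta$.

The open members form a $U$-intersecting family that shrinks over time. This has the following consequence.
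\begin{quote}
$(*)$ If a core at time $\theta$ shares a node of $U$ with a member that is open at time $\theta$ or later,
then the member contains the core.
\end{quote}
In particular, simultaneous cores are disjoint on $U$. So $\nu\le q$, and an arc enters at most one core at a time.

Whenever the cores change, each new core contains an old one. Choose one such old core as its predecessor.
This arranges the cores into at most $q$ {\em lineages}. A lineage $\pi$ is an increasing sequence of sets,
and it has a core at each time in an interval $[0,{\sf end}(\pi))$. Thus $\nu$ is non-increasing and
$Y=\sum_\pi{\sf end}(\pi)$.

The next lemma is standard \cite{Ful,Fr}; we include the short proof.

\begin{lemma}\label{l:pd}
$c_B(M)\le Y$, and $Y$ is at most the cost of any fractional cover.
\end{lemma}
\begin{proof}
Loads never exceed costs, and a fractional cover enters each core with value at least $1$.
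This gives the second claim. The arcs of $M$ are tight, so for the first claim it suffices that
at most one of them enters a core $S$ at time $\theta$.

Suppose that $g,g'\in M$ both enter $S$. When $g$ was scanned, all arcs tight at time $\theta$ were still present.
So some member $X$, open at time $\theta$, is entered by $g$ and by no other arc of $M$. Define $X'$ likewise for $g'$.
By $(*)$, both sets contain $S$. Hence the tail of $g'$ is in $X$, and the tail of $g$ is in $X'$.
No arc of $M$ then enters the member $X\cup X'$, a contradiction.
\qed
\end{proof}

Suppose that an arc enters the core of a lineage. It keeps entering until the lineage ends or acquires its tail.
One of the two happens before more time than the cost of the arc has passed. The arcs of a hub $h$ have a common tail,
so $h$ faces the cores of one lineage for a total time of at most $c(h)$.
Feasibility of $z$ gives ${\sf end}(\pi)\le{\sf cost}(z)$ for every $\pi$. This proves part (i).

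For part (ii), view $Y$ as the measure of the set of {\em pairs} $(\pi,\theta)$ with $\theta<{\sf end}(\pi)$.
The core of a pair is the core of $\pi$ at time $\theta$.
A hub $h$ is {\em light} at time $\theta$ if $c(h)\le\theta/4$, and {\em heavy} otherwise.

\begin{lemma}\label{l:light}
There is a set of {\em exceptional} pairs, of measure at most $Y/2$, with the following property.
For every hub $h$, the non-exceptional pairs at which $h$ is light and faces the core have measure at most $c(h)|Z(h)|$.
\end{lemma}
\begin{proof}
Declare $(\pi,\theta)$ exceptional in two cases.
\begin{enumerate}
\item ${\sf end}(\pi)\le5\theta/4$.
\item For some lineage $\pi'$, the lineage $\pi$ is the first to contain the last core of $\pi'$ after $\pi'$ has ended,
and this happens at a time in $(\theta,\theta+{\sf end}(\pi')/4]$.
\end{enumerate}
The first case has measure $Y/5$. In the second, $\pi'$ determines both $\pi$ and the time, so the measure is at most $Y/4$.

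Let $h$ be light and face the core of a non-exceptional pair $(\pi,\theta)$.
Then $\pi$ is alive at time $\theta+c(h)$, and by then it contains the tail of the arcs of $h$.
So it acquires a gate $v\in Z(h)$ at some time $\theta_1\in(\theta,\theta+c(h)]$.

We claim that no core contains $v$ during $[4c(h),\theta_1)$. Otherwise, let $\pi'$ be the last lineage that contains $v$
in this period. Then $\pi'\ne\pi$, and $4c(h)<{\sf end}(\pi')\le\theta_1$ because simultaneous cores are disjoint on $U$.
By $(*)$, at time $\theta_1$ the lineage $\pi$ contains the last core of $\pi'$.
It is the first to do so, since that core contains $v$.
As $\theta_1\le\theta+{\sf end}(\pi')/4$, the pair is exceptional, a contradiction.

Thus $\theta_1$ is the first time from $4c(h)$ on at which $v$ lies in a core. So $h$ and $v$ determine $\theta_1$ and $\pi$,
and $\theta$ lies in an interval of length $c(h)$.
\qed
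\end{proof}

Call a pair {\em touched} if its core contains a gate of a hub of $B$ that is heavy at that time.
A gate lies in at most one core at a time, and $h$ is heavy only before time $4c(h)$.
So the touched pairs have measure at most $4\sum_{h\in B}c(h)|Z(h)|$.

Call a pair {\em missed} if it is not touched and the heavy hubs facing its core have $z$-value at least $1/3$.

\begin{lemma}\label{l:heavy}
The expected measure of the missed pairs is at most $(1+\ln q)e^{-\alpha/3}\Phi$.
\end{lemma}
\begin{proof}
Fix $\theta>0$, and let $B'$ be the set of hubs of $B$ that are light at time $\theta$.
We compare the actual run with a {\em reference run} that uses the costs $c_{B'}$.
Let $S$ be the core of a pair that is not touched at time $\theta$. We claim that $S$ is also a core of the
reference run at time $\theta$.

First, $c_B$ and $c_{B'}$ agree on all arcs with head in $S$. Indeed, an arc on which they differ belongs to a heavy hub
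of $B$, and is tight from the start of the actual run. It cannot enter $S$, so its tail is in $S$.
But then $S$ contains a gate of that hub.

Second, the arcs with head in $S$ have equal loads in the two runs up to time $\theta$.
Suppose that this holds at some time $\theta'\le\theta$. Then the runs have the same open members inside $S$, and $S$ is one of them.
So they have the same cores inside $S$. By $(*)$, a core of either run that contains the head of such an arc lies inside $S$.
The loads therefore grow at equal rates until the next arc becomes tight in either run.
Induction on these events proves the claim.

Now condition on $B'$. This fixes the reference run and reveals nothing about the heavy hubs.
By Lemma~\ref{l:pd} and the monotonicity of $\nu$, the reference run has at most $\min\{q,\Phi/\theta\}$ cores at time $\theta$.
It has none if $\theta>\Phi$. Such a core can belong to a missed pair only if the heavy hubs facing it have value at least $1/3$
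and none of them is in $B$. This has probability at most $e^{-\alpha/3}$. Finally,
$\int_0^\Phi\min\{q,\Phi/\theta\}\,d\theta=(1+\ln q)\Phi$.
\qed
\end{proof}

Consider a pair that is not exceptional, touched, or missed. By feasibility, either the arcs entering its core or the
light hubs facing its core have value at least $1/3$. The load of an arc $g$ is at most $c(g)$, and Lemma~\ref{l:light}
bounds the contribution of each hub. So these pairs have measure at most $3\,{\sf val}(z)$.
With $\mu$ denoting the measure of the missed pairs, we obtain
$$Y\le\frac Y2+4\sum_{h\in B}c(h)|Z(h)|+\mu+3\,{\sf val}(z).$$
Part (ii) follows from Lemmas \ref{l:pd} and \ref{l:heavy}, with $\rho=2\mu$.
Lemma~\ref{l:main}, and with it Theorem~\ref{t:qb}, is proved.

\section{An $O(\log n+k\log\log n)$-approximation (proof of Theorem~\ref{t:out})}

Here we work in $G$ itself, with $T=V\setminus\{r\}$ and $U=V$. Define $\alpha$ and $\beta$ as before, with $n$ in place of $q$.
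Every block is a single step: $L=k$, $k_j=j$, and $J_0=\emptyset$. The proof of Lemma~\ref{l:rounds} applies unchanged.

The case $\opt=0$ is trivial. Otherwise we may assume that we know a value $\tau$ with $\opt\le\tau\le2\,\opt$.
One of the values $2^ic(e)$, for $e\in E$ and $0\le i\le\lceil\log_2n\rceil$, has this property.
We try them all, abandon a value if the initial chain or the linear program below violates its stated bound,
and return the best solution found.

There is a hub $(v,a)$ of price $a$ for each node $v$ and each cost $a$ of an edge leaving $v$.
Buying it sets to $0$ the current cost of all edges that leave $v$ and have original cost at most $a$.
The power of $J_k$ is at most $\bar c(J_k)$ plus the price of the bought hubs.

Let $\FF_j$ be the family of non-empty subsets of $T$ entered by exactly $j-1$ edges of $J_{j-1}$.
It is $U$-intersecting, and its cores can be computed by minimum cuts. We cover it with edges outside $J_{j-1}$.
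The arcs of $(v,a)$ are those among them that leave $v$ and have original cost at most $a$. Its only gate is $v$.

Let $J^*$ be an optimal solution. Then $J^*\setminus J_{j-1}$ covers $\FF_j$.
So the vector with value $1$ on the hubs $(v,p_{J^*}(v))$ is feasible for every $\FF_j$, and it has cost $\opt$.
By Lemma~\ref{l:main}(i), we can build an initial chain with $y_j\le n\tau$.

In each round we compute a cheapest vector $z$ on the hubs such that, for every $j$, the hubs facing each member of $\FF_j$
have value at least $1$. Then ${\sf val}(z)={\sf cost}(z)\le\tau$. This linear program has a polynomial separation oracle.
For a given $j$, give each edge of $J_{j-1}$ capacity $1$. For each hub $h=(v,a)$, add a new node with an edge of
capacity $z_h$ from $v$, and with edges of infinite capacity to the heads of the arcs of $h$.
The constraints for $\FF_j$ hold exactly when all $rt$-cuts, for $t\in T$, have capacity at least $j$.

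Let $B$ contain each hub $h$ independently with probability $\min\{1,\alpha z_h\}$.
For each expensive $j$, let $N_j$ be the cover of $\FF_j$ that Lemma~\ref{l:main} returns for $B$.
Since $M_j$ covers $\FF_j$, we may take $\Phi=y_j$.

This round is sound. Let $\Lambda$ be the price of $B$, so that $\EE[\Lambda]\le\alpha\tau$.
By Lemma~\ref{l:main}(ii) and (\ref{e:par}), the new cost of $N_j$ is at most $8\Lambda+6\tau+R_j$,
where $\EE[R_j]\le2\beta^{-3}y_j\le y_j/\beta$. Conditions (a)--(c) follow.
Lemma~\ref{l:rounds} now gives a solution of power $O(\alpha k+\log n)\,\tau$, which proves Theorem~\ref{t:out}.

\section{Conclusions and open problems}

We have shown that in both models the {\sf Set Cover} logarithm is added to the cost of raising the connectivity,
instead of multiplying it. For {\sf QB$k$DST} this determines the approximation threshold, up to a constant factor,
for all $k\le q^{1/\log\log q}$.

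For larger $k$ a gap remains. The factor $\log\log q$ comes from the term $1+\ln q$ in Lemma~\ref{l:heavy},
and we do not know whether it can be removed. In particular, it is open whether {\sf QB$k$DST} admits the ratio
$O(\log q)$ for every $k$, and whether {\sf MP$k$EOS} admits the ratio $O(k+\log n)$.

\begin{thebibliography}{99}

\bibitem{A+} A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest. arXiv:2504.11398, 2025.

\bibitem{BCS} N.~Bansal, A.~Caprara, and M.~Sviridenko.
A new approximation method for set covering problems, with applications to multidimensional bin packing.
{\em SIAM J. Comput.}, 39(4), 2009.

\bibitem{CLWZ} C.-H. Chan, B.~Laekhanukit, H.-T. Wei, and Y.~Zhang.
Polylogarithmic approximation algorithm for $k$-connected directed Steiner tree on quasi-bipartite graphs.
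In {\em APPROX}, 2020. arXiv:1911.09150.

\bibitem{CN} N.~Cohen and Z.~Nutov. Approximating minimum-power edge-multicovers. arXiv, 2011.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In {\em STOC}, 2014.

\bibitem{Fr} A.~Frank. Increasing the rooted-connectivity of a digraph by one. {\em Math. Programming}, 84, 1999.

\bibitem{FKS} Z.~Friggstad, J.~K\"onemann, and M.~Shadravan.
A logarithmic integrality gap bound for directed Steiner tree in quasi-bipartite graphs.
In {\em SWAT}, 2016. arXiv:1604.08132.

\bibitem{Ful} D.~R. Fulkerson. Packing rooted directed cuts in a weighted directed graph. {\em Math. Programming}, 6, 1974.

\bibitem{G+} M.~Goemans, A.~Goldberg, S.~Plotkin, D.~Shmoys, \'E.~Tardos, and D.~Williamson.
Improved approximation algorithms for network design problems. In {\em SODA}, 1994.

\bibitem{GT} A.~Gupta and V.~Traub. Steiner forest: A simplified better-than-2 approximation. arXiv:2511.18460, 2025.

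\bibitem{HF} T.~Hibi and T.~Fujito.
Multi-rooted greedy approximation of directed Steiner trees with applications. {\em Algorithmica}, 74, 2016.

\bibitem{KMNT} G.~Kortsarz, V.~Mirrokni, Z.~Nutov, and E.~Tsanko.
Approximating minimum-power degree and connectivity problems. {\em Algorithmica}, 60, 2011.

\bibitem{LCLZ} C.~Liao, Q.~Chen, B.~Laekhanukit, and Y.~Zhang.
Almost tight approximation hardness for single-source directed $k$-edge-connectivity. arXiv:2202.13088, 2022.

\bibitem{N-dir} Z.~Nutov.
Approximating minimum power covers of intersecting families and directed edge-connectivity problems.
{\em Theoret. Comput. Sci.}, 411, 2010.

\bibitem{N-qb} Z.~Nutov. On rooted $k$-connectivity problems in quasi-bipartite digraphs. arXiv:2009.10160, 2020.

\bibitem{Sch} A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
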